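\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Th}{\overline{\Theta}}
\newcommand{\Thcl}{\Theta^{\mathrm{cl}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bun}{\mathfrak{B}}
\newcommand{\can}{\mathrm{can}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremNL}{Theorem}
\newtheorem*{corollaryNL}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
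\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Singularities of the universal theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wall-crossing formula of Kass and Pagani determines the multiplicity of the theta divisor of a compactified universal Jacobian at the points of codimension one. We compute the multiplicity at every point, over all stable curves and for every stability condition.

In characteristic zero we also compute the multiplier ideals and the log canonical threshold, and we determine exactly when the closure of the theta divisor has rational singularities. These invariants detect walls across which the divisor class does not change. The local results hold for vector bundles of any rank.
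\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the singularities of the theta divisor on compactified universal Jacobians, and about the way they depend on the compactification. Consider the moduli stack of line bundles of degree $g-1$ on smooth $n$-pointed curves of genus $g$. Every nondegenerate stability parameter $\phi$ determines a smooth compactification $\Jb_{g,n}(\phi)$ of this stack over $\Mb_{g,n}$, and the determinant of cohomology extends the theta divisor to a divisor $\Th(\phi)\subset\Jb_{g,n}(\phi)$ \cite{KP17,KP19}.

Kass and Pagani found how the class of this divisor depends on $\phi$. Suppose that $\phi_1$ and $\phi_2$ are separated by a single wall, and that crossing it raises from $d$ to $d+1$ the degree of the stable line bundles on the genus $i$ component of a general curve in $\Delta_{i,S}$. Then \cite[Theorem~4.1]{KP17} states that
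\begin{equation}\label{eq:KP}
[\Th(\phi_2)]-[\Th(\phi_1)]=(d+1-i)\cdot\delta_{i,S}.
\end{equation}
Behind this formula is a local statement: $\Th(\phi_1)$ has multiplicity $\binom{d+1-i}{2}$ at the generic point over $\Delta_{i,S}$. A divisor class records only what happens in codimension one. In particular, it does not see the walls attached to curves whose two components meet more than once. Our aim is to remove the restriction to codimension one.

We treat all stability conditions and all ranks together. Let $\Bun$ be the smooth stack of pairs $(C,E)$, where $C$ is a pointed nodal curve and $E$ is a vector bundle of rank $r$ with $\chi(E)=0$, and let $\Theta\subset\Bun$ be its theta divisor. Up to rigidification, every $(\Jb_{g,n}(\phi),\Th(\phi))$ is an open part of $(\Bun,\Theta)$ for $r=1$. This includes the sheaves that are not locally free (see Section~\ref{sec:moduli}).

Let $C_v$ be the irreducible components of $C$. For a vector of integers $f=(f_v)$, let $T_f$ be the restriction to $C$ of the line bundle $\OO(-\sum f_vC_v)$ on a general one-parameter smoothing of $C$, and set
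\begin{equation}\label{eq:q}
q_E(f):=\sum_v f_v\Big(\deg_{C_v}E-\frac r2\deg_{C_v}\omega_C\Big)+\frac r2\sum_{e=uv}(f_u-f_v)^2,
\end{equation}
where the last sum runs over the edges of the dual graph. Our first result is valid in any characteristic.

\begin{theoremNL}[Theorem~\ref{thm:mult}]
At every point $(C,E)$ of $\Bun$,
\[
\mult_{(C,E)}\Theta=\max_f\big(h^0(C,E\otimes T_f)-q_E(f)\big).
\]
\end{theoremNL}

For a smooth curve the right-hand side is $h^0(C,E)$, as in Riemann's singularity theorem. At the generic point over $\Delta_{i,S}$ it is $\binom{d+1-i}{2}$, which gives \eqref{eq:KP}. The terms with $f$ nonconstant are needed even for line bundles that are stable for the canonical parameter $\phi_{\can}$ (Example~\ref{ex:stable}).

The multiplicity depends on the Brill--Noether theory of $E$. In contrast, our second result shows that the multiplier ideals depend only on the dual graph and the multidegree. Call a subcurve $Y$ \emph{elementary} if $Y$ and its complement $Y^c$ are nonempty and connected, and write $\delta_Y=\#(Y\cap Y^c)$. Define
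\begin{equation}\label{eq:b}
b(a):=\max_{m\in\mathbb Z}\Big(ma-r\binom{m+1}{2}\Big),\qquad
\sigma(C,E):=\max\Big(0,\ \max_{Y\text{ elementary}}\frac{-\chi(E|_Y)}{\delta_Y}\Big).
\end{equation}
For $r=1$, the function $b\colon\mathbb R\to\mathbb R$ interpolates linearly between the values $\binom a2$ at the integers.

\begin{theoremNL}[Theorem~\ref{thm:sing}]
In characteristic zero, the following hold near a point $(C,E)$ of $\Theta$.
\begin{enumerate}
\item For $0<c<1$, the multiplier ideal of $c\Theta$ equals that of $\mathfrak a^c$, where $\mathfrak a$ is the explicit monomial ideal \eqref{eq:ideal} in the smoothing parameters of the nodes.
\item The log canonical threshold of $\Theta$ is $1/\max\big(1,b(-\sigma(C,E))\big)$.
\item The closure $\Thcl$ of the theta divisor of smooth curves has rational singularities if and only if $\chi(E|_Y)>-\delta_Y$ for every elementary $Y$ with $\delta_Y\ge2$.
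\end{enumerate}
\end{theoremNL}

This describes the effect of all the walls. A \emph{vine curve} is a stable curve with two smooth components $Y$ and $Y^c$. To a vine curve we attach the numbers $\delta=\delta_Y$ and $u=|\phi(Y)-\phi_{\can}(Y)|$.

\begin{corollaryNL}[Corollary~\ref{cor:phi}]
In characteristic zero, the pair $(\Jb_{g,n}(\phi),\Th(\phi))$ is log canonical if and only if $u<\delta+1$ for every vine curve. The closure of the theta divisor in $\Jb_{g,n}(\phi)$ has rational singularities if and only if $u<\delta$ for every vine curve with $\delta\ge2$.
\end{corollaryNL}

The case $\delta=1$ of the first condition is the criterion of \cite[Corollary~4.4]{KP17} for $\Th(\phi)$ to be reduced.

Both theorems come from a statement about one-parameter families, Theorem~\ref{thm:key}. Each twist of a family by the components of its special fiber gives a lower bound for the order of vanishing of theta. We show that the best of these bounds is attained once the family is perturbed in a way that leaves the special fibers of all its twists unchanged.

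We now describe the closest earlier work. Abreu and Pagani \cite{AP} extended \eqref{eq:KP} to Brill--Noether classes of higher codimension. Their result concerns cycle classes, and for the theta divisor it specializes to \eqref{eq:KP}; we do not study those higher codimension loci here. For a single smooth curve, the multiplicity of the theta divisor was computed by Riemann and, in higher rank, by Laszlo \cite{Las}. Kempf \cite{Ke} proved that its singularities are rational in rank one, and results in higher rank are in \cite{CT}. For a single integral singular curve, the multiplicity was studied by Casalaina-Martin and Kass \cite{CK} and by Lowengrub \cite{Low}, following a question of Caporaso \cite{Ca}. Our results concern instead the divisor in the total space, which in general contains entire components of fibers.

Several of our tools come from elsewhere. Test arcs are used as in \cite{CF,CK}. Lemma~\ref{lem:linear} is due to Lov\'asz \cite{Lov} and, in the affine form we need, to Ivanyos, Karpinski and Saxena \cite{IKS}. Improving a twist one subcurve at a time follows Langton \cite{Lan}, and is analogous to Murota's method for computing the degree of a determinant \cite{Mu}. In rank one, the function $\tau$ of Section~\ref{sec:sing} is a form of the tropical theta function \cite{AN,MZ}. Also in rank one, the nonvanishing in Proposition~\ref{prop:fiber} is due to Beauville \cite{Be}, and the log canonicity is close to Tenini's theorem on degenerate abelian varieties \cite{Te}. That square-free polynomials have mild singularities is the theme of \cite{BMW}.

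\section{Conventions}

The ground field $k$ is algebraically closed. It has arbitrary characteristic, except in Section~\ref{sec:sing}. We set $R=k[[t]]$. A \textbf{curve} is a connected projective nodal curve, and a \textbf{subcurve} is a union of irreducible components.

\subsection{Graphs and flows}\label{sec:flows}

Let $C$ be a curve and $E$ a vector bundle of rank $r$ on $C$ with $\chi(E)=0$. We denote the vertices, edges and half-edges of the dual graph by $v$, $e$ and $h$. The vector $1_Y$ has entry $1$ at the components of a subcurve $Y$ and $0$ elsewhere. We say that $E$ is \textbf{balanced} if $\chi(E|_Y)\ge0$ for every subcurve $Y$. For $r=1$ this is $\phi_{\can}$-semistability, where $\phi_{\can}(Y)=\frac12\deg_Y\omega_C$.

\begin{definition}
A \textbf{flow} for $E$ assigns a real number $a_h$ to each half-edge, in such a way that
\[
a_h+a_{h'}=r\ \text{ for each edge }\{h,h'\},\qquad
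\sum_{h\text{ at }v}a_h=\chi(E|_{\widetilde C_v})\ \text{ for each vertex }v.
\]
Here $\widetilde C_v$ is the normalization of $C_v$.
\end{definition}

For any flow, $\chi(E|_Y)$ is the sum of the $a_h$ over the $\delta_Y$ half-edges that leave $Y$. If some nodes are smoothed, the corresponding edges are contracted, and the (integral) flows on the new graph are exactly the restrictions of the (integral) flows on the old one.

We use the supply--demand theorem \cite{Ga} in the following form. Given numbers $s_e\ge0$, there is a flow with $a_h\in[-s_e,r+s_e]$ for all $h\in e$ if and only if
\begin{equation}\label{eq:gale}
\chi(E|_Y)\ge-\sum_{e\in Y\cap Y^c}s_e\qquad\text{for every subcurve }Y.
\end{equation}
The flow can be chosen integral if the $s_e$ are integers. It is enough to test elementary subcurves. Indeed, both sides of \eqref{eq:gale} are additive over the connected components of $Y$, and also over those of $Y^c$, because $\chi(E|_Y)+\chi(E|_{Y^c})=r\delta_Y$.

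The function $b$ of \eqref{eq:b} is convex, and the maximum defining it is attained at $m$ exactly when $rm\le a\le r(m+1)$. It vanishes on $[0,r]$, is strictly decreasing on $(-\infty,0]$, and satisfies
\[
b(-1)=1,\qquad b(r-a)=b(a),\qquad b(a+r)=b(a)+a.
\]
For a flow $a$, we may therefore write $b(a_e)$ for the common value of $b$ on the two halves of $e$.

\subsection{Moduli of bundles}\label{sec:moduli}

The stack $\Bun$ is smooth over the stack $\mathfrak M$ of $n$-pointed nodal curves of genus $g$. For a flat family of sheaves of Euler characteristic zero on curves, the derived pushforward is locally represented by a square matrix. We call its determinant the \textbf{theta equation} of the family. It generates the zeroth Fitting ideal of the first direct image, so it is well defined up to a unit and commutes with base change. The theta equation $\theta$ of the universal bundle defines $\Theta\subset\Bun$.

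Multiplicities and singularities at $(C,E)$ are measured on a \textbf{chart}. This consists of smooth varieties $X$ and $B$, smooth morphisms $B\to\mathfrak M$ and $X\to\Bun\times_{\mathfrak M}B$, and a point of $X$ over $(C,E)$. We choose it so that there are functions $t_e$, forming part of a system of \'etale coordinates on $B$, with two properties. The universal curve has local equation $xy=t_e$ at the node $e$. The dual graph and the multidegree at any point of $X$ are obtained from those of $(C,E)$ by contracting the edges with $t_e\ne0$.

By \cite[Theorem~3.1 and Section~5]{EP}, a family of rank one torsion-free sheaves on stable curves is uniquely of the form $\psi_*L$. Here $\psi$ contracts one rational curve over each node where the sheaf is not locally free, and $L$ is a line bundle of degree one on these \emph{exceptional} curves. Moreover $R^1\psi_*L=0$. Thus the stack of rank one torsion-free sheaves of degree $g-1$ on stable curves is an open substack of $\Bun$ for $r=1$, and the theta equations agree. Rigidification by $\mathbb G_m$ is a smooth morphism, so it does not affect our local invariants. Our theorems therefore apply at every point of every compactified universal Jacobian stack, including the nonclassical ones of \cite{FPV}.

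\section{Twisting along arcs}\label{sec:arcs}

In this section we study the theta equation of a family over $R$. Section~\ref{sec:twists} introduces two ways of modifying such a family, and Section~\ref{sec:optimal} relates them.

\subsection{Twists and regluings}\label{sec:twists}

An \textbf{arc} consists of a projective family of curves $\C\to\spec R$ and an $R$-flat coherent sheaf $\F$ on $\C$, whose restriction $F$ to the special fiber $C$ is torsion-free with $\chi(F)=0$. The generic fiber of $\C$ may be singular. We write $\ord\F\in\mathbb N\cup\{\infty\}$ for the valuation of the theta equation, which is the length of $H^1(\C,\F)$.

The cohomology of $\F$ is computed by a square matrix of the form $tM$, of size $h^0(F)$. The reduction of $M$ modulo $t$ is the connecting map
\[
\beta_\F\colon H^0(C,F)\longrightarrow H^1(C,F)
\]
of the sequence $0\to F\to\F/t^2\F\to F\to0$. Therefore
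\begin{equation}\label{eq:bock}
\ord\F\ge h^0(F),\quad\text{with equality if and only if $\beta_\F$ is bijective.}
\end{equation}

\begin{definition}
For a vector of integers $f=(f_v)$, the \textbf{twist} $\F^f\subset\F[1/t]$ is the subsheaf of sections that lie in $t^{f_v}\F$ at the generic point of $C_v$ for every $v$. We write $F^f$ for its special fiber.
\end{definition}

Since $F$ is torsion-free, $\F^0=\F$. We have $\F^{f+1_C}=t\F^f$, so $\F^f$ is coherent and $F^f$ is torsion-free. Thus $\F^f$ is an arc with the same generic fiber as $\F$, and $(\F^f)^{f'}=\F^{f+f'}$. If $F_Y$ denotes the restriction $F|_Y$ modulo torsion, then $\F^{1_Y}=\ker(\F\to F_Y)$.

For $f\ge0$ put $q(f)=\chi(\F/\F^f)$. Then
\begin{equation}\label{eq:step}
q(f+1_Y)=q(f)+\chi\big((F^f)_Y\big).
\end{equation}
In particular $q(f+1_C)=q(f)$, and we use this to define $q$ for all $f$. The next lemma is the form that \eqref{eq:KP} takes along an arc.

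\begin{lemma}\label{lem:twist}
We have $\ord\F^f=\ord\F+q(f)$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. If the generic fiber has nonzero cohomology, both sides are infinite. Otherwise $H^0(\F)=0$, and the claim follows from the exact sequence
\[
0\to H^0(\F/\F^f)\to H^1(\F^f)\to H^1(\F)\to H^1(\F/\F^f)\to0.\qedhere
\]
\end{proof}

\begin{construction}\label{con:reglue}
Cover $C$ by two dense affine open sets $U_0,U_1$ whose intersection $U$ lies in the smooth locus. The $t$-adic completion $\widehat\F$ is locally free on $U$. Given an endomorphism $\eta$ of $\widehat\F|_U$, glue $\widehat\F|_{U_0}$ to $\widehat\F|_{U_1}$ by means of $1+t\eta$. By Grothendieck's existence theorem, the result is an arc on the same family $\C$, with the same special fiber $F$. We call it a \textbf{regluing} of $\F$.

The set $U$ is a disjoint union of open subsets of the $C_v$. Multiplication by the powers $t^{f_v}$ therefore identifies $\widehat\F|_U$ with $\widehat{\F^f}|_U$, and under this identification regluing commutes with twisting. Consequently, \emph{regluing changes none of the sheaves $F^f$}. By \eqref{eq:step}, it does not change $q$ either.

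The \v Cech differential of the reglued sheaf is $(s_0,s_1)\mapsto(1+t\eta)s_0-s_1$. Hence regluing adds to $\beta_\F$ the cup product with the class of $\eta\bmod t$ in $H^1(C,\End F)$. Every class occurs in this way, since $U$ is affine.
\end{construction}

Let $p$ be a smooth point of $C$ with local parameter $z$. Let $\partial_p\colon F|_p\to H^1(F)$ send $w$ to the coboundary of the polar part $w/z$. For $w\in F|_p$ and $w^*\in(F|_p)^\vee$, we call
\[
H^0(F)\longrightarrow H^1(F),\qquad s\longmapsto w^*(s(p))\,\partial_p(w)
\]
a \textbf{point map} of $F$. It has rank at most one, and it is the cup product with the coboundary of $(w\otimes w^*)/z$ in $H^1(\End F)$. So any sum of point maps can be added to $\beta_\F$ by regluing.

\subsection{Optimal twists}\label{sec:optimal}

We include a proof of the following lemma from \cite{Lov,IKS}.

\begin{lemma}\label{lem:linear}
Let $V,W$ be finite-dimensional vector spaces, and let $\mathcal R\subset\Hom(V,W)$ be spanned by maps of rank one. Suppose that $\beta$ has maximal rank in $\beta+\mathcal R$. Then there are subspaces $V'\subset V$ and $W'\subset W$ such that $\beta$ and all elements of $\mathcal R$ map $V'$ into $W'$, and
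\[
\dim V'-\dim W'=\dim\ker\beta.
\]
\end{lemma}

\begin{proof}
Let $\rho_i=w_i\otimes\alpha_i$ be finitely many maps spanning $\mathcal R$. Choose complements to $\ker\beta$ and $\im\beta$. Let $\gamma\colon W\to V$ invert $\beta$ from $\im\beta$ to the first complement and vanish on the second, and let $\pi$ be the projection of $W$ to the second complement. Draw an arrow $i\to j$ if $\alpha_j(\gamma w_i)\ne0$. Call $i$ \emph{initial} if $\alpha_i|_{\ker\beta}\ne0$, and \emph{final} if $\pi(w_i)\neq 0$.

Suppose there is a path from an initial index to a final one. Take a shortest such path, number its vertices $1,\dots,m$, and put $\rho=\rho_1+\dots+\rho_m$. Over $k((\lambda))$, the rank of $\beta+\lambda\rho$ is the rank of $\beta$ plus the rank of the Schur complement
\[
\sum_{j\ge1}(-1)^{j-1}\lambda^j\,\pi\rho(\gamma\rho)^{j-1}|_{\ker\beta}.
\]
The coefficient of $\lambda^m$ has one nonzero term for each walk with $m$ vertices in $\{1,\dots,m\}$ from an initial to a final index. By minimality, the chosen path is the only such walk. So $\beta+\lambda\rho$ has larger rank than $\beta$ for general $\lambda\in k$, a contradiction.

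Thus the set $I$ of indices that are initial or reachable from an initial index contains no final index. Let $W'\subset\im\beta$ be the span of the $w_i$ with $i\in I$, and let $V'=\ker\beta\oplus\gamma W'$. Then $\beta V'=W'$, and $\alpha_j$ vanishes on $V'$ for $j\notin I$. These subspaces have the required properties.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\F$ be an arc, and put $\Phi(f)=h^0(F^f)-q(f)$.
\begin{enumerate}
\item We have $\ord\F\ge\Phi(f)$ for every $f$.
\item Suppose that $\Phi(f+1_Y)\le\Phi(f)$ for every subcurve $Y$. Then there is a sum $\rho$ of point maps of $F^f$ such that $\beta_{\F^f}+\rho$ is bijective. The corresponding regluing of $\F$ has order $\Phi(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) and the last sentence of (2) follow from \eqref{eq:bock} and Lemma~\ref{lem:twist}. To find $\rho$, we replace $\F$ by $\F^f$ and assume $f=0$. Let $\mathcal R$ be the span of the point maps. Regluing does not change $\Phi$, so we may also assume that $\beta=\beta_\F$ has maximal rank in $\beta+\mathcal R$. We must show that $\ker\beta=0$.

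Take $V'\subset H^0(F)$ and $W'\subset H^1(F)$ as in Lemma~\ref{lem:linear}. Let $Y$ be the union of the components on which all sections in $V'$ vanish generically, and put $G=\ker(F\to F_Y)$. Then $V'\subset H^0(G)$. We claim that $W'$ contains
\[
W_0:=\im\big(H^1(G)\to H^1(F)\big)=\ker\big(H^1(F)\to H^1(F_Y)\big).
\]
At all but finitely many points $p$ of $C\setminus Y$, some section in $V'$ is nonzero. Applying the point maps at $p$ to this section shows that $W'\supset\im\partial_p$. Since $G=F$ near $p$, the map $\partial_p$ lifts to $H^1(G)$, and the images of these lifts span $H^1(G)$. Indeed, by Serre duality a functional that kills them is a homomorphism $G\to\omega_C$ vanishing at all these points, and such a homomorphism is zero. This proves the claim.

The inclusions $t\F^{1_Y}\subset t\F\subset\F^{1_Y}$ give an exact sequence
\[
0\to F_Y\to F^{1_Y}\to G\to0.
\]
It is obtained from the extension $\F/t^2\F$ by pulling back along $G\to F$ and pushing out along $F\to F_Y$. Its connecting map is therefore the composition
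\[
\beta'\colon H^0(G)\subset H^0(F)\xrightarrow{\ \beta\ }H^1(F)\longrightarrow H^1(F)/W_0=H^1(F_Y).
\]
As $\beta'$ maps $V'$ into $W'/W_0$, we get
\[
\dim\ker\beta'\ge\dim V'-\dim W'+\dim W_0=\dim\ker\beta+h^1(F)-h^1(F_Y).
\]
Using $h^1(F)=h^0(F)$, we conclude that
\[
\Phi(1_Y)=h^0(F_Y)+\dim\ker\beta'-\chi(F_Y)\ge\Phi(0)+\dim\ker\beta.
\]
The hypothesis now forces $\ker\beta=0$.
\end{proof}

\section{Multiplicity formula for the theta divisor}\label{sec:mult}

Here we apply Theorem~\ref{thm:key} to smoothings with regular total space. We prove the multiplicity formula, and then make it explicit for the curves that appear in \eqref{eq:KP}.

Fix a chart at $(C,E)$. Consider an arc $(\C,\E)$ in the chart through this point, along which $t_e=c_et+O(t^2)$ with every $c_e\ne0$. The surface $\C$ is regular, and $\E^f=\E(-Z)$ for $Z=\sum f_vC_v$. For $f\ge0$, the Riemann--Roch and adjunction formulas give
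\[
q(f)=\chi(\E|_Z)=\sum_vf_v\deg_{C_v}E-\frac r2\,Z\cdot(Z+\omega_{\C/R}).
\]
Hence $q$ is the function $q_E$ of \eqref{eq:q}.

The line bundle $T_f(c):=\OO_\C(-Z)|_C$ depends only on $f$ and $c=(c_e)$. To see this, identify it with a sheaf of rational functions on $C$, by dividing by $t^{f_v}$ on $C_v$. It equals $\OO_C$ away from the nodes. At a node $e$, let $x$ be the coordinate on the branch in $C_u$ and $y$ the one on the branch in $C_v$. The local generator $y^{f_u}x^{f_v}$ of $\OO_\C(-Z)$ becomes
\begin{equation}\label{eq:twister}
\big(c_e^{f_u}x^{f_v-f_u},\ c_e^{f_v}y^{f_u-f_v}\big).
\end{equation}
So the $T_f(c)$ form an algebraic family over a torus. We write $h^0(C,E\otimes T_f)$ for the value of $h^0(C,E\otimes T_f(c))$ at a general $c$, which is its minimum value.

\begin{theorem}\label{thm:mult}
For every point $(C,E)$ of $\Bun$,
\[
\mult_{(C,E)}\Theta=\max_f\Psi(f),\qquad\text{where }\ \Psi(f):=h^0(C,E\otimes T_f)-q_E(f).
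\]
A vector $f$ attains the maximum if and only if $\Psi(f+1_Y)\le\Psi(f)$ for every subcurve $Y$.
\end{theorem}

\begin{proof}
The function $\Psi$ depends only on $f$ modulo constant vectors. Pulling back to the normalization shows that $h^0(C,E\otimes T_f)$ grows at most linearly in $f$. The quadratic part of $q_E$ is positive definite modulo constants. Hence $\Psi$ has a maximum.

The multiplicity is the least order of $\theta$ along an arc through $(C,E)$, and it is attained by any arc with general tangent vector. Such an arc has all $c_e\ne0$, so Theorem~\ref{thm:key}(1) gives $\mult_{(C,E)}\Theta\ge\Psi(f)$ for every $f$.

Conversely, suppose that $\Psi(f+1_Y)\le\Psi(f)$ for all $Y$. Choose $c$ general for the finitely many vectors $f+1_Y$, including $f$ itself, and choose an arc with these coefficients. By Theorem~\ref{thm:key}(2), some regluing of this arc has order $\Psi(f)$. The regluing is a vector bundle with special fiber $E$, so it lifts to an arc in the chart through $(C,E)$. Thus $\mult_{(C,E)}\Theta\le\Psi(f)$, which proves both assertions.
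\end{proof}

\begin{remark}
For a line bundle $L$, the general choice can be eliminated. Let $\widetilde C$ be the normalization of $C$ at the nodes with $f_u\ne f_v$. By \eqref{eq:twister}, the pullback $M$ of $L\otimes T_f(c)$ to $\widetilde C$ does not depend on $c$. Then
\[
h^0(C,L\otimes T_f)=\min_Dh^0(\widetilde C,M(-D)),
\]
where $D$ consists of one of the two preimages $p_e,p_e'$ of each normalized node. Indeed, the gluing conditions on $H^0(M)$ are $s(p_e)=z_es(p_e')$ for general $z_e$. The minors of this system are polynomials in the $z_e$, whose coefficients are, up to sign, the minors of the systems $s|_D=0$.
\end{remark}

Now let $C=C^+\cup C^-$ consist of two smooth curves, glued by identifying $p^+\in C^+$ with $p^-\in C^-$. Let $L$ be a line bundle of degree $g-1$ on $C$, and put
\[
a=\chi(L|_{C^+}),\qquad N^+=L|_{C^+}(-ap^+),\qquad N^-=L|_{C^-}((a-1)p^-).
\]
Both $N^+$ and $N^-$ have Euler characteristic zero. Set $\epsilon=1$ if, for both signs, each of $N^\pm$ and $\omega_{C^\pm}\otimes(N^\pm)^{-1}$ has a section that is nonzero at $p^\pm$. Otherwise set $\epsilon=0$.

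\begin{corollary}\label{cor:two}
We have
\[
\mult_{(C,L)}\Theta=\binom a2+h^0(N^+)+h^0(N^-)-\epsilon.
\]
\end{corollary}

\begin{proof}
Write $\kappa=h^0(N^+)+h^0(N^-)$. For $f=(a-m)1_{C^-}$, the twist $L_m=L\otimes T_f$ restricts to $N^+(mp^+)$ and $N^-((1-m)p^-)$, and $-q_L(f)=\binom a2-\binom m2$. So we must show that $\max_m\big(h^0(L_m)-\binom m2\big)=\kappa-\epsilon$.

For $m\ge1$ there is an exact sequence
\[
0\to N^+((m-1)p^+)\to L_m\to N^-((1-m)p^-)\to0.
\]
For $m=1$ its connecting map has rank at most one. The rank is one exactly when $N^-$ has a section that is nonzero at $p^-$ and $\omega_{C^+}\otimes(N^+)^{-1}$ has a section that is nonzero at $p^+$. For $m\ge2$ the sequence gives
\[
h^0(L_m)\le\kappa-\epsilon+(m-1)\le\kappa-\epsilon+\binom m2.
\]
Exchanging the two components replaces $m$ by $1-m$. Hence $\max(h^0(L_0),h^0(L_1))=\kappa-\epsilon$, and no other $m$ gives a larger value.
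\end{proof}

\begin{remark}
This recovers \eqref{eq:KP}, as an equality of divisors. Over treelike curves, $\Jb_{g,n}(\phi_1)$ and $\Jb_{g,n}(\phi_2)$ are identified by a twist that is the identity away from the irreducible divisor over $\Delta_{i,S}$. At a general point of this divisor $h^0(N^\pm)=\epsilon=0$, and crossing the wall raises $a$ from $d+1-i$ to $d+2-i$. The multiplicity changes by $\binom{d+2-i}2-\binom{d+1-i}2=d+1-i$.
\end{remark}

\begin{example}\label{ex:stable}
Take smooth curves $C^+$ of genus $4$ and $C^-$ of genus $2$, with points such that $h^0(C^+,\OO(2p_1+2p_2))=1$ and $h^0(C^-,\omega(-p_1'-p_2'))=0$. Glue $p_j$ to $p_j'$ for $j=1,2$, and let $L$ restrict to $\OO(2p_1+2p_2)$ and to $\omega_{C^-}$. Then $\chi(L|_{C^\pm})=1$, so $L$ is $\phi_{\can}$-stable, and $h^0(L)=1$.

For $f=1_{C^-}$ we have $q_L(f)=1$. The twist restricts to $\OO(p_1+p_2)$ and $\omega_{C^-}(p_1'+p_2')$, so it has three independent sections vanishing at the nodes. Hence $\mult_{(C,L)}\Theta\ge2>h^0(L)$.
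\end{example}

\section{Multiplier ideals of the theta divisor}\label{sec:sing}

From now on $k$ has characteristic zero. The main result of this section is Theorem~\ref{thm:sing}. We deduce it from an estimate for the order of $\theta$ along an arbitrary divisorial valuation, which is proved in Section~\ref{sec:aux}.

For a divisorial valuation $\nu$ centered on a smooth variety $Z$, we write $A_Z(\nu)$ for its log discrepancy. The multiplier ideal $\mathcal J(\mathfrak b^c)$ consists of the functions $\xi$ with $\nu(\xi)+A_Z(\nu)>c\,\nu(\mathfrak b)$ for all $\nu$. We call a nonzero function $\xi$ \textbf{log canonical} if $\nu(\xi)\le A_Z(\nu)$ for all $\nu$, and we say that $\xi$ \textbf{has rational singularities} if its zero scheme does. We use the following standard facts.
\begin{itemize}
\item[(F1)] Each of these two properties holds for $\xi$ near a point if it holds for the pullback of $\xi$ along some morphism from a smooth pointed variety. The same is true if it holds for the initial form of $\xi$ with respect to positive weights on local coordinates. These follow from the restriction and semicontinuity theorems \cite[Section~9.5]{Laz} and from Elkik's theorem on deformations of rational singularities \cite{El}.
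\item[(F2)] If $D\subset Z$ is a smooth divisor and $\xi|_D$ is log canonical, then $\nu(\xi)+\nu(D)\le A_Z(\nu)$ whenever the center of $\nu$ meets $D$ \cite[Theorem~5.50]{KM}.
\item[(F3)] A reduced function $\xi$ has rational singularities if and only if $\nu(\xi)<A_Z(\nu)$ for every exceptional $\nu$ \cite[Corollary~5.24, Theorem~5.50]{KM}.
\end{itemize}

Fix a chart $X\to B$ at $(C,E)$. For a vector $\ell=(\ell_e)$ of nonnegative real numbers, put $|\ell|=\sum\ell_e$. Define
\begin{equation}\label{eq:ideal}
\mathfrak a:=\Big(\prod_et_e^{\,b(a_e)}\Big)_a\subset\OO_X,\qquad
\tau(\ell):=\min_a\sum_e\ell_e\,b(a_e),
\end{equation}
where $a$ runs over the integral flows for $E$. If $\ell_e=\nu(t_e)$, then $\nu(\mathfrak a)=\tau(\ell)$ and $A_X(\nu)\ge|\ell|$. By Howald's theorem \cite{Ho}, the ideal $\mathcal J(\mathfrak a^c)$ is generated by the monomials $\prod t_e^{m_e}$ such that
\begin{equation}\label{eq:howald}
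\sum_e(m_e+1)\ell_e>c\,\tau(\ell)\qquad\text{for all nonzero }\ell\ge0.
\end{equation}

\begin{theorem}\label{thm:sing}
The following hold near a point $(C,E)$ of $\Bun$.
\begin{enumerate}
\item For $0<c<1$ we have $\mathcal J(c\Theta)=\mathcal J(\mathfrak a^c)$.
\item If $(C,E)\in\Theta$, then
\[
\lct_{(C,E)}\Theta=\frac1{\max\big(1,\,b(-\sigma(C,E))\big)}.
\]
\item The divisor $\Thcl$ has rational singularities if and only if $\chi(E|_Y)>-\delta_Y$ for every elementary subcurve $Y$ with $\delta_Y\ge2$.
\end{enumerate}
\end{theorem}

Since $\mathcal J((c+1)\Theta)=\theta\cdot\mathcal J(c\Theta)$, part (1) determines all the multiplier ideals of $\Theta$.

\begin{proof}
Let $\nu$ be a divisorial valuation centered on $X$, and put $\ell_e=\nu(t_e)$. Proposition~\ref{prop:val} below gives
\begin{equation}\label{eq:estimate}
\tau(\ell)\le\nu(\theta)\le\tau(\ell)+A_X(\nu)-|\ell|.
\end{equation}
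By Lemma~\ref{lem:flow} below, for every $\ell\geq 0$ and every \emph{real} flow $a$ we have
\begin{equation}\label{eq:real}
\tau(\ell)\le\sum_e\ell_e\,b(a_e).
\end{equation}
Finally, let $\ell^Y$ be the indicator vector of the edges in $Y\cap Y^c$. The convexity of $b$ gives
\begin{equation}\label{eq:jensen}
\tau(\ell^Y)\ge\delta_Y\,b\big(\chi(E|_Y)/\delta_Y\big).
\end{equation}

(1) The left inequality in \eqref{eq:estimate} shows that $\mathcal J(c\Theta)\subset\mathcal J(\mathfrak a^c)$. Conversely, if $\xi=\prod t_e^{m_e}$ satisfies \eqref{eq:howald}, then
\[
\nu(\xi)+A_X(\nu)-c\,\nu(\theta)\ge\Big(\sum_e(m_e+1)\ell_e-c\,\tau(\ell)\Big)+(1-c)\big(A_X(\nu)-|\ell|\big).
\]
Both summands are nonnegative. The first is positive if $\ell\ne0$, and the second is positive if $\ell=0$. So $\xi\in\mathcal J(c\Theta)$.

(2) By (1) and \eqref{eq:howald}, it is enough to show that the maximum of $\tau(\ell)/|\ell|$ is $b(-\sigma)$, where $\sigma=\sigma(C,E)$. By \eqref{eq:gale} there is a real flow with values in $[-\sigma,r+\sigma]$, so \eqref{eq:real} gives $\tau(\ell)\le|\ell|\,b(-\sigma)$. If $\sigma>0$, then \eqref{eq:jensen} shows that equality holds for $\ell=\ell^Y$, where $Y$ attains the maximum in the definition of $\sigma$. If $\sigma=0$, both sides vanish.

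(3) By \eqref{eq:estimate}, the multiplicity of $\Theta$ along $\{t_e=0\}$ is $\min_ab(a_e)$. If $e$ is not separating, this is zero, because a flow can be changed along a cycle through $e$. If $e$ is separating, then $b(a_e)$ is the same for all flows. Thus $\Thcl$ has equation
\begin{equation}\label{eq:closure}
\theta^{\mathrm{cl}}=\theta\Big/\prod_{e\text{ separating}}t_e^{\,b(a_e)}.
\end{equation}
Over smooth curves $\theta^{\mathrm{cl}}$ has rational singularities, by Proposition~\ref{prop:fiber} below and (F1). In particular it is reduced, and we can apply (F3). Note also that if $Y$ is elementary and $\delta_Y\ge2$, then no node in $Y\cap Y^c$ is separating.

Suppose the inequalities in (3) hold. Apply \eqref{eq:gale} with $s_e$ slightly less than $1$ on the nonseparating edges, and with $s_e$ large on the others. We obtain a real flow with $b(a_e)<1$ for all nonseparating $e$. If $\ell\ne0$, then \eqref{eq:estimate} and \eqref{eq:real} give
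\[
\nu(\theta^{\mathrm{cl}})\le\sum_{e\text{ nonseparating}}\ell_e\,b(a_e)+A_X(\nu)-|\ell|<A_X(\nu).
\]
If $\ell=0$ and $\nu$ is exceptional, then $\nu(\theta^{\mathrm{cl}})<A_X(\nu)$ because the center of $\nu$ meets the locus of smooth curves. So $\Thcl$ has rational singularities.

Conversely, suppose $Y$ is elementary, $\delta_Y\ge2$ and $\chi(E|_Y)\le-\delta_Y$. Let $\nu$ be the order of vanishing along the smooth subvariety through $(C,E)$ defined by the $t_e$ with $e\in Y\cap Y^c$. This valuation is exceptional. By \eqref{eq:estimate} and \eqref{eq:jensen}, $\nu(\theta^{\mathrm{cl}})=\nu(\theta)\ge\delta_Y=A_X(\nu)$. So $\Thcl$ does not have rational singularities near $(C,E)$.
\end{proof}

\begin{remark}
Equation \eqref{eq:closure} contains the analogue of \eqref{eq:KP} in rank $r$. The multiplicity of $\Theta$ along the divisor of curves $C^+\cup C^-$ with $\chi(E|_{C^+})=a$ is $b(a)$. Twisting by $C^-$ increases it by $b(a+r)-b(a)=a$.
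\end{remark}

We now return to $\Jb_{g,n}(\phi)$. Recall the numbers $\delta$ and $u$ attached to a vine curve in the Introduction.

\begin{corollary}\label{cor:phi}
Let $g\ge1$, and let $\phi$ be a nondegenerate stability parameter of degree $g-1$ over $\Mb_{g,n}$. Let $\sigma(\phi)$ be the maximum of $\lfloor u\rfloor/\delta$ over all vine curves, or zero if there are none. Then
\[
\lct\big(\Jb_{g,n}(\phi),\Th(\phi)\big)=\frac1{\max\big(1,\,b(-\sigma(\phi))\big)}.
\]
The pair is log canonical if and only if $u<\delta+1$ for all vine curves. The closure of the theta divisor has rational singularities if and only if $u<\delta$ for all vine curves with $\delta\ge2$.
\end{corollary}

\begin{proof}
Represent a point of $\Jb_{g,n}(\phi)$ by a pair $(C,L)$ as in Section~\ref{sec:moduli}, and let $Y\subset C$ be elementary. Smoothing the nodes outside $Y\cap Y^c$ gives a nearby point whose curve has two smooth components, with the same values of $\delta_Y$ and $\chi(L|_Y)$. If one of the components is exceptional, the two Euler characteristics are $2$ and $0$, and they impose no condition. So only $\phi$-stable line bundles on vine curves matter.

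On a vine curve, the stability inequality $\deg_YL>\phi(Y)-\delta/2$ reads
\[
\chi(L|_Y)>\phi(Y)-\phi_{\can}(Y).
\]
The right-hand side equals $-u$ for one component and $u$ for the other, and the two left-hand sides add up to $\delta$. Nondegeneracy implies $u\notin\mathbb Z$. The least value of $\chi(L|_Y)$ is therefore $-\lfloor u\rfloor$.

The corollary now follows from Theorem~\ref{thm:sing}, once we note that $\Th(\phi)$ is nonempty and contains every point with $\sigma(C,L)>0$. The latter holds because $H^1(L)$ surjects onto $H^1(L|_Y)$.
\end{proof}

\begin{example}
Let $g\ge1$ and $n\ge2$. Translate a nondegenerate parameter by $\OO(N(p_1-p_2))$, and then twist along separating nodes until $u<1$ for all vine curves with $\delta=1$. The resulting divisor $\Th(\phi_N)$ is the closure of the theta divisor for every $N$, so \eqref{eq:KP} records no boundary correction. However, $u$ grows linearly with $N$ on a vine curve with two nodes and a rational component carrying only $p_1$. Hence the log canonical threshold of $\Th(\phi_N)$ tends to zero.
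\end{example}

\subsection{The order of theta along a valuation}\label{sec:aux}

It remains to prove the three auxiliary results used above. For a vector $\ell$ of positive integers, let $\pi\colon C_\ell\to C$ be obtained by inserting a chain of $\ell_e-1$ rational curves at each node $e$.

\begin{lemma}\label{lem:flow}
For every such $\ell$, there is a vector $f$ on the dual graph of $C_\ell$ such that $\pi^*E\otimes T_f$ is balanced and $-q_{\pi^*E}(f)=\tau(\ell)$. Moreover, \eqref{eq:real} holds for every real $\ell\ge0$ and every real flow $a$.
\end{lemma}

\begin{proof}
Suppose first that all $\ell_e=1$. For a half-edge $h$ at $u$ whose other half is at $v$, put $m_h=f_v-f_u$. Let $a$ be a real flow. We have
\[
\deg_{C_u}E-\frac r2\deg_{C_u}\omega_C=\sum_{h\text{ at }u}\Big(a_h-\frac r2\Big).
\]
Substituting this in \eqref{eq:q}, and choosing one half $h$ of each edge $e$, we find
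\begin{equation}\label{eq:dual}
-q_E(f)=\sum_e\Big(m_ha_h-r\binom{m_h+1}2\Big)\le\sum_eb(a_e).
\end{equation}
Choose $f$ minimizing $q_E$. By \eqref{eq:step}, $E\otimes T_f$ is balanced. By \eqref{eq:gale}, it admits an integral flow $a'$ with values in $[0,r]$. Then $a_h=a_h'+rm_h$ is an integral flow for $E$ with $rm_h\le a_h\le r(m_h+1)$, so it gives equality in \eqref{eq:dual}. Thus $-q_E(f)$ is the minimum of $\sum b(a_e)$, both over integral flows and over real flows.

In general, apply this to $(C_\ell,\pi^*E)$. The bundle $\pi^*E$ has Euler characteristic $r$ on each inserted curve. So its flows correspond bijectively to those of $E$, and $b$ takes the value $b(a_e)$ on each of the $\ell_e$ edges over $e$. This proves the first assertion, and it proves \eqref{eq:real} for positive integral $\ell$. The function $\tau$ is homogeneous, and it is continuous because $\mathfrak a$ is finitely generated. Hence \eqref{eq:real} holds for all $\ell\ge0$.
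\end{proof}

\begin{proposition}\label{prop:fiber}
Let $Z$ be a variety with a smooth morphism to the stack of vector bundles on a fixed curve $C$. Near a point corresponding to a balanced bundle $E$ with $\chi(E)=0$, the theta equation on $Z$ is nonzero and log canonical. If $C$ is smooth, it has rational singularities.
\end{proposition}

\begin{proof}
Consider the constant arc $\F=E\otimes_kR$. For $f\ge0$, let $Y_j$ be the union of the $C_v$ with $f_v\ge j$, and put $E_j=\ker(E\to E|_{Y_j})$. Then $\F^f=\sum_{j\ge0}t^jE_{j+1}\otimes R$, so
\[
F^f=\bigoplus_{j\ge0}E_{j+1}/E_j,\qquad q(f)=\sum_{j\ge1}\chi(E|_{Y_j})\ge0.
\]
Only finitely many sheaves $F^f$ occur, so $\Phi$ attains a maximum at some $f\ge0$. By Theorem~\ref{thm:key}(2), there are point maps $\rho_0,\dots,\rho_N$ of $F^f$ such that
\[
P(\lambda):=\det\Big(\beta_{\F^f}+\sum_i\lambda_i\rho_i\Big)\ne0.
\]
Each $\rho_i$ has rank at most one, so every monomial of $P$ is square-free.

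In the notation of Construction~\ref{con:reglue}, choose endomorphisms $\eta_i$ of $E|_U\cong F^f|_U$ inducing the $\rho_i$. Gluing the constant family by $1+\sum\lambda_i\eta_i$ defines a deformation of $E$ over $k[[\lambda]]$. Let $\vartheta(\lambda)$ be its theta equation. We claim that the initial form of $\vartheta$ is a nonzero scalar multiple of $P$.

To prove the claim, put $\Lambda=k[\lambda][[t]]$, and reglue both $\F\otimes_R\Lambda$ and $\F^f\otimes_R\Lambda$ by $1+t\sum\lambda_i\eta_i$. The first sheaf has theta equation $\vartheta(t\lambda)$. The second is constant modulo $t$, with fiber $F^f$. Since $t$ lies in the Jacobson radical of $\Lambda$, we can split off an acyclic summand from a two-term complex computing its cohomology, and obtain a matrix $tM$. The \v Cech computation in Construction~\ref{con:reglue} gives $M\equiv\beta_{\F^f}+\sum\lambda_i\rho_i$ modulo $t$.

The two sheaves agree after inverting $t$, so $\vartheta(t\lambda)$ and $\det M$ generate the same ideal of $\Lambda[1/t]$. As $t$ is prime in $\Lambda$, they differ by a power of $t$ and a unit of $\Lambda$. A unit of $\Lambda$ is a nonzero constant modulo $t$. Comparing the lowest coefficients in $t$ proves the claim.

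The deformation lifts to a formal map to $Z$. Truncating it in \'etale coordinates, we obtain a morphism from a smooth pointed variety to $Z$, along which the pullback of the theta equation has initial form $P$, up to a scalar. The initial form of $P$ for general positive weights is a square-free monomial, which is log canonical. The first assertion follows from (F1).

Suppose now that $C$ is smooth and $\kappa=h^0(E)\ge1$. We take $f=0$, so that $\beta_\F=0$. The data $(p,w,w^*)$ defining a point map vary in an irreducible family. The functionals $s\mapsto w^*(s(p))$ span $H^0(E)^\vee$, and the vectors $\partial_p(w)$ span $H^1(E)$. So if we choose $\kappa+1$ general point maps, any $\kappa$ of them give bases of both spaces. By the Cauchy--Binet formula, after rescaling the variables, $P$ is a nonzero multiple of
\[
P_\kappa=\sum_{i=0}^\kappa\ \prod_{j\ne i}\lambda_j.
\]
By (F1), it is enough to show that $P_\kappa$ has rational singularities. We use induction on $\kappa$, the case $\kappa=1$ being linear.

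Take a nonzero point of $\{P_\kappa=0\}$ at which exactly $m$ coordinates vanish. If $m=0$, the hypersurface is $\sum1/\lambda_i=0$, which is smooth. The case $m=1$ does not occur. If $2\le m\le\kappa$, fixing the nonzero coordinates gives a function whose initial form is a multiple of $P_{m-1}$, and we apply (F1) and the inductive hypothesis. Thus the cone $\{P_\kappa=0\}$ has rational singularities away from its vertex. Its degree is less than the number of variables, so the vertex is also a rational singularity \cite{Fl}.
\end{proof}

\begin{proposition}\label{prop:val}
The estimate \eqref{eq:estimate} holds for every divisorial valuation $\nu$ centered on $X$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\spec R\to B$ be a morphism along which each $t_e$ has finite order $\ell_e$. Write $X_R$ for the base change of $X$, and $X_0$ for its special fiber. We claim that near each closed point $x\in X_0$ we have
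\begin{equation}\label{eq:factor}
\theta=t^{\tau(\ell)}\theta',\qquad\text{with $\theta'|_{X_0}$ nonzero and log canonical.}
\end{equation}
Contracting the edges with $\ell_e=0$ does not change $\tau(\ell)$, by Section~\ref{sec:flows}. So we may assume that all $\ell_e>0$ and that $x=(C,E)$.

The minimal resolution $\pi\colon\C'\to\C$ of the family of curves over $R$ has special fiber $C_\ell$. Take $f$ as in Lemma~\ref{lem:flow}. Let $\E$ be the universal bundle on $\C\times_RX_R$, and let $\theta'$ be the theta equation of $\pi^*\E\otimes\OO_{\C'}(-\sum f_vC_{\ell,v})$.

We have $\mathbf R\pi_*\OO=\OO$, both on $\C$ and on $C$. Hence pulling back to $C_\ell$ and tensoring with a fixed line bundle preserves the cohomology of $\End E$. It follows that the induced morphism from $X_0$ to the stack of bundles on $C_\ell$ is smooth. It sends $x$ to a balanced bundle, so $\theta'|_{X_0}$ is nonzero and log canonical near $x$, by Proposition~\ref{prop:fiber}.

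The functions $\theta$ and $\theta'$ generate the same ideal after inverting $t$, and $t$ is prime in the regular local ring of $X_R$ at $x$. So $\theta=t^j\theta'$ up to a unit, for some integer $j$. Restrict to a section of $X_R\to\spec R$ through $x$ along which $\theta'\ne0$. Pullback by $\pi$ preserves the order of an arc, so Lemma~\ref{lem:twist} gives $j=-q_{\pi^*E}(f)=\tau(\ell)$. This proves \eqref{eq:factor}.

\emph{Step 2.} Suppose that $\nu$ is trivial on the function field of $B$. Then all $\nu(t_e)=0$, and the center of $\nu$ meets the locus of smooth curves. There $\theta$ is log canonical, by Proposition~\ref{prop:fiber} and (F1), and this gives \eqref{eq:estimate}.

Otherwise the restriction of $\nu$ to the function field of $B$ is divisorial, by Abhyankar's inequality and \cite[Lemma~2.45]{KM}. Write it as $m\cdot\ord_D$, where $D$ is a prime divisor on a smooth variety $B'$ with a birational morphism to $B$. After shrinking $B'$ around the generic point of $D$, we may assume that $D=\{s=0\}$ is smooth and that each $t_e$ is $s^{\ell_e'}$ times a unit. Thus $\ell=(\nu(t_e))$ equals $m\ell'$. The variety $X'=X\times_BB'$ is smooth and birational to $X$, and the center of $\nu$ on $X'$ lies in the smooth divisor $D'=X\times_BD$.

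Apply Step~1 to morphisms $\spec R\to B'$ with $s=t$, through the closed points of $D$. At a general point of each component of $D'$, it shows that $\theta$ vanishes to order exactly $\tau(\ell')$ along that component. So we can write $\theta=s^{\tau(\ell')}\theta''$. Step~1 then shows that $\theta''$ is log canonical on every closed fiber of $D'\to D$, and hence on $D'$ by (F1). By (F2),
\[
0\le\nu(\theta'')=\nu(\theta)-\tau(\ell)\le A_{X'}(\nu)-m.
\]
Finally, $X\to B$ is smooth, so the relative canonical divisor of $X'\to X$ is the pullback of that of $B'\to B$. Using $A_B(\ord_D)\ge|\ell'|$, we get
\[
A_X(\nu)=A_{X'}(\nu)+m\big(A_B(\ord_D)-1\big)\ge A_{X'}(\nu)-m+|\ell|.
\]
The last two displays give \eqref{eq:estimate}.
\end{proof}

\end{document}
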